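\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{propo}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\Mgp}{$\wt{\mathfrak M}_c$--group}
\newcommand{\ls}{\lesssim}
\newcommand{\cc}[2]{\overline{[#1,#2]}}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}

\title{Solvability of the radical in groups with a simple theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In any group definable in a simple theory, and so in any stable group, the solvable normal subgroups generate a solvable subgroup. The descending chain condition on centralizers in all definable sections does not suffice for this. We also show that a pseudo--finite group with the descending chain condition on centralizers up to finite index has finite centralizer dimension modulo its radical, and hence is not finitely generated.
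\end{abstract}

\maketitle

\section{Introduction}

The \emph{radical} $R(G)$ of a group $G$ is the product of its solvable normal subgroups. It is solvable exactly when the derived lengths of these subgroups are bounded, and one would like to know which model theoretic assumptions force such a bound. The known positive answers rely on one of two kinds of finiteness. The first is a notion of dimension: the radical is solvable in groups of finite Morley rank (Belegradek \cite{Bel}), in supersimple groups (Milliet \cite{Mil}) and in finite--dimensional groups with fine and additive dimension (Karhum\"aki and Wagner \cite{KW}). The second is pseudo--finiteness. A pseudo--finite group has a solvable radical if it is stable (Macpherson and Tent \cite{MT}), if it has finite centralizer dimension (Khukhro \cite{Khu}), and most generally if it is an \emph{\Mgp}, that is, if it has the descending chain condition on centralizers up to finite index (Hempel and Karhum\"aki \cite[Theorem 3.3]{HK}).

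The last theorem applies to pseudo--finite groups with a simple theory, the case which motivated it. Without pseudo--finiteness the problem has been open even for stable groups, see \cite[Sections 1 and 4.1]{HK}. By contrast, the Fitting subgroup is known to be nilpotent in groups with a simple theory \cite{PW}, and indeed in all \Mgp s \cite{HK2}. Our main result removes pseudo--finiteness for simple theories.

\begin{customthm}{\ref{th:main}}
The radical of any group definable in a simple theory is solvable and definable. In particular, the radical of any stable group is solvable.
\end{customthm}

The proof goes through conjugacy classes. If $R(G)$ is not solvable, we find an ascending chain of type--definable solvable subgroups, each of which has a coset meeting only finitely many conjugacy classes. The translates of conjugacy classes then witness the tree property.

Something beyond centralizers has to be used. In \cite[Section 4.1]{HK} it is left open whether the radical is solvable in every \Mgp, or at least when all definable sections are \Mgp s. The rigid groups studied by Myasnikov and Romanovskii \cite{MR} lead to a negative answer. So pseudo--finiteness cannot simply be deleted from the theorem of Hempel and Karhum\"aki.

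\begin{customthm}{\ref{th:example}}
There is a group with non--solvable radical such that, in each of its definable sections, all non--trivial elements have abelian centralizers.
\end{customthm}

If pseudo--finiteness is kept, the conclusion of their theorem can be strengthened. The next result answers the two parts of \cite[Question 3.8]{HK} which concern pseudo--finite groups, and removes the extra hypothesis from \cite[Theorem 3.7]{HK}.

\begin{customthm}{\ref{th:pf}}
If $G$ is a pseudo--finite \Mgp, then $G/R(G)$ has finite centralizer dimension, and $G$ is not finitely generated.
\end{customthm}

Section~\ref{sec:pre} collects notation and background. Theorem~\ref{th:main} is proved in Section~\ref{sec:main}, and Theorems~\ref{th:example} and~\ref{th:pf} in Section~\ref{sec:further}. Only Theorem~\ref{th:pf} uses the classification of finite simple groups.

\section{Prerequisites}\label{sec:pre}

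\subsection{Almost centralizers}
We put $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. Abelian sections are written additively, with $g$ acting by $x\mapsto gxg^{-1}$. For subgroups $X$ and $K$ of a group $G$, we write $X\ls K$, and say that $K$ \emph{almost contains} $X$, if $|X:X\cap K|$ is finite. The \emph{almost centralizer} of $X$ is $\wt C(X)=\{g\in G: X\ls C_G(g)\}$.

As in \cite{HK}, $G$ is an \emph{\Mgp} (with constant $m$) if there are no $g_0,\dots,g_m\in G$ with $|C_G(g_j:j<i):C_G(g_j:j\le i)|\ge m$ for all $i\le m$. The \emph{centralizer dimension} of $G$ is the supremum of the lengths of chains of centralizers of subsets.

\begin{fact}[{\cite[Theorems 2.17 and 2.27]{Hem}, \cite[Lemma 2.5]{HK2}}]\label{f:hempel}
Let $X$ and $B$ be subgroups of an \Mgp.
\begin{enumerate}[(1)]
\item $X\ls\wt C(B)$ if and only if $B\ls\wt C(X)$.
\item If $B$ normalizes $X$, $X\le\wt C(B)$ and $B\le\wt C(X)$, then $[X,B]$ is finite.
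\end{enumerate}
\end{fact}

The uniformity assumptions in the cited statements hold automatically in an \Mgp. We also use \emph{Neumann's lemma} \cite{Neu}: a group is not a finite union of cosets of subgroups of infinite index.

\begin{fact}[Schlichting, see {\cite[Theorem 4.2.4]{Wag}}]\label{f:schl}
For every $d$ there is $d'$ with the following property. Let $\mathcal H$ be a non--empty family of subgroups of a group $G$ with $|H_1:H_1\cap H_2|\le d$ for all $H_1,H_2\in\mathcal H$. Then there is a subgroup, invariant under all automorphisms of $G$ which permute $\mathcal H$, which contains an intersection of at most $d'$ members of $\mathcal H$ with index at most $d'$, and is commensurable with the members of $\mathcal H$.
\end{fact}

The usual statement does not mention $d'$. The bound follows by applying that statement to an ultraproduct of potential counterexamples.

\subsection{Groups in simple theories}\label{sec:simple}
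From now until the end of Section~\ref{sec:main} we work in a monster model $\mathfrak C=\mathfrak C^{\rm eq}$ of a simple theory in a language $\mathcal L$. Definable means definable with parameters, and $G$ is a definable group. An empty intersection of subgroups is the whole group.

\begin{fact}[{\cite[Theorem 4.2.12]{Wag}}]\label{f:icc}
For each uniformly definable family $\mathcal F$ of subgroups of $G$ there is $n$ such that, for all $K_0,\dots,K_n\in\mathcal F$, some $i\le n$ satisfies $|\bigcap_{j<i}K_j:\bigcap_{j\le i}K_j|\le n$.
\end{fact}

In particular, definable groups are \Mgp s. Moreover, every $\mathcal K\subseteq\mathcal F$ has an intersection $D$ of at most $n$ members such that $|D:D\cap K|\le n$ for all $K\in\mathcal K$. We call such a $D$ a \emph{minimal intersection} of $\mathcal K$. The following consequences are standard.

\begin{lemma}\label{l:core}
Let $\mathcal F=(K_a)_a$ be a uniformly definable family of subgroups of $G$.
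\begin{enumerate}[(1)]
\item For any subgroup $X\le G$, the set $\{a:X\ls K_a\}$ is definable. In particular, $\wt C(X)$ is definable.
\item Each $\mathcal K\subseteq\mathcal F$ has a \emph{core}: a definable subgroup which is commensurable with a minimal intersection of $\mathcal K$ and invariant under all automorphisms of the group $G$ which permute $\mathcal K$. The cores can be chosen in a uniformly definable family depending only on $\mathcal F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $D$ be a minimal intersection of $\{K_a:X\ls K_a\}$. Then $X\ls K_a$ if and only if $|D:D\cap K_a|\le n$. For (2), apply Fact~\ref{f:schl} with $d=n^n$ to the family of all minimal intersections of $\mathcal K$.
\end{proof}

Let $\varphi(x;g,u)$ be the formula $x\in g\,u^G$. For a non--empty type--definable set $S\subseteq G$, let $\rk S$ be the local rank $D(S,\varphi,2)$, see \cite[Section 2.3]{Wag}. Thus $\rk S\ge r+1$ if and only if infinitely many pairwise disjoint sets of the form $g\,u^G$ meet $S$ in sets of rank at least $r$. This rank is monotone and invariant under left translation, and it is finite by simplicity. If finitely many definable sets cover $S$, then one of them meets $S$ in a set of rank $\rk S$.

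\subsection{The Fitting series}

\begin{fact}[Palac\'in and Wagner \cite{PW}]\label{f:fitting}
The Fitting subgroup $\Fit(H)$ of a type--definable group $H$ in a simple theory is nilpotent and relatively definable.
\end{fact}

Put $R_0=1$ and $R_{i+1}/R_i=\Fit(G/R_i)$. The groups $R_i$ are solvable, normal and definable over the parameters of $G$, and their union is $R(G)$. So $R(G)$ is definable if it is solvable. The statement that the normal closure of $x$ has derived length at most $d$ is first--order in $x$. Hence the radical of a group is contained in the radical of any elementary extension, and nothing is lost by working in $\mathfrak C$.

\section{Solvability of the radical}\label{sec:main}

\subsection{Perfect modules}
Let a definable group $\Gamma$ act definably by automorphisms on a definable abelian group $V$, and let $B\le\Gamma$ be any subgroup. We call a subgroup $M\le V$ \emph{$B$--perfect} if every definable $K\le V$ satisfies the following:
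\begin{center}
if $(b-1)M\ls K$ for all $b$ in some finite index subgroup of $B$, then $M\ls K$.
\end{center}
This property passes to finite index subgroups of $M$. When $M$ is $B$--invariant, the set
\[B_K=\{b\in B:(b-1)M\ls K\}\]
is a subgroup, and it is relatively definable in $B$ by Lemma~\ref{l:core}(1). In that case $M$ is $B$--perfect if and only if $|B:B_K|$ is infinite whenever $M\not\ls K$.

\begin{lemma}\label{l:powers}
Suppose that $B'$ is finite and that $M$ is $B$--invariant and $B$--perfect. Let $K\le V$ be definable and $e\ge1$. If $b^e\in B_K$ for all $b\in B$, then $M\ls K$.
\end{lemma}

\begin{proof}
The hypothesis on $K$ holds for all $bK$ with $b\in B$, and hence for a core of this family. Factoring out the core, we may assume that $K=0$. Suppose that $M$ is infinite.

If $M_0$ is $B$--perfect and $c\in B$, then $(c-1)M_0$ is $B$--perfect. Indeed, $C_B(c)$ has finite index in $B$, so we can apply the definition to preimages under $c-1$.

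Consider the finite intersections $V_0$ of groups $C_V(b)$, $b\in B$, such that $V_0\cap M$ contains an infinite $B$--perfect subgroup. By Fact~\ref{f:icc} we can choose $V_0$ so that no $V_0\cap C_V(b)$ of infinite index in $V_0$ has this property. Then for every $b\in B$,
\begin{itemize}
\item either $(b-1)V_0$ is finite,
\item or $(b-1)M_0$ is infinite for every infinite $B$--perfect $M_0\le V_0\cap M$.
\end{itemize}
Fix such an $M_0$ and a finite index subgroup $B_0$ of $B$ which stabilizes $V_0$. Let $B_1$ be the normal subgroup of those $b\in B_0$ for which $(b-1)V_0$ is finite. It contains all $e$-th powers of elements of $B_0$ by the dichotomy, and it has infinite index because $M_0$ is $B$--perfect.

So $B_0/B_1$ is infinite, of finite exponent, and has finite derived subgroup. It therefore has an infinite abelian subgroup, and hence a subgroup $E\cong(\Z/p\Z)^2$ for some prime $p$. Let $b_1,\dots,b_s\in B_0$ represent the non--trivial elements of $E$, and put $\mu=\prod_i(b_i-1)$. Applying the dichotomy $s$ times shows that $\mu M_0$ is infinite. On the other hand, the image of $\mu$ in $\Z E$ is zero, as no complex linear character of $E$ is faithful. So $\mu$ lies in the ideal of $\Z B_0$ generated by $B_1-1$, and $\mu V_0$ is finite. This is a contradiction.
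\end{proof}

The next lemma uses the chain condition to produce almost surjective endomorphisms. Part (b) is modelled on the Dedekind--Artin independence of characters.

\begin{lemma}\label{l:surj}
Let $C\le\Gamma$ be type--definable and abelian, and let $y\in\Gamma$ normalize $C$. Let $M\le V$ be $C$--perfect and invariant under $C$ and $y$.
\begin{enumerate}[(a)]
\item If $y$ centralizes $C$, then for each $k\ge1$ there is $c\in C$ with $M\ls((yc)^k-1)V$.
\item If $[C,y^k]$ has bounded index in $C$ for all $k\ge1$, then $M\ls(y-1)V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The endomorphisms $x_c=(yc)^k-1$, $c\in C$, commute with each other. Suppose that $M\not\ls x_cV$ for all $c$, and let $n$ be given by Fact~\ref{f:icc} for the groups $x_cV$.

Let $K$ be definable with $M\not\ls K$. As $x_c-x_d=((cd^{-1})^k-1)(yd)^k$, the elements $c$ with $x_cM\ls K$ lie in a single coset of $\{c:c^k\in C_K\}$. This subgroup has infinite index in $C$ by Lemma~\ref{l:powers}. By Neumann's lemma we can therefore choose $c_n,c_{n-1},\dots,c_0$, in this order, so that
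\[x_{c_l}x_{c_{l+1}}\cdots x_{c_{i-1}}M\not\ls x_{c_i}V\qquad(0\le l\le i\le n).\]
Here the case $l=i$ is our assumption, and to choose $c_l$ we let $K$ run through the preimages of $x_{c_i}V$ under $x_{c_{l+1}}\cdots x_{c_{i-1}}$ for $i>l$. But $x_{c_0}\cdots x_{c_{i-1}}M\le\bigcap_{j<i}x_{c_j}V$, so this contradicts Fact~\ref{f:icc}.

(b) Put $K=(y-1)V$ and $\sigma(c)=c^y$. Let $n$ be given by Fact~\ref{f:icc} for the groups $c^{-1}K$, $c\in C$. The set $J=\{\mu\in\Z C:\mu V\ls K\}$ is an ideal of the commutative ring $\Z C$.

Given $c_0,\dots,c_n\in C$, we first show that the determinant $\delta$ of the matrix $(\sigma^l(c_j))_{0\le j,l\le n}$ lies in $J$. Choose $i$ with $\bigcap_{j<i}c_j^{-1}K\ls c_i^{-1}K$. Let $(\mu_l)_l$ be the $i$-th column of the adjugate matrix, and put $\tau=\sum_l y^l\mu_l$. For $v\in V$ we have
\[c_j\tau v\equiv\sum_l\sigma^l(c_j)\mu_lv\pmod K.\]
The right hand side is $0$ for $j\ne i$ and $\delta v$ for $j=i$. Hence $\tau V\le\bigcap_{j<i}c_j^{-1}K$, so $c_i\tau V\ls K$, and so $\delta V\ls K$.

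Now take any $a_{jk}\in C$ for $0\le j<k\le n$, and consider the matrix with $(k,l)$ entry
\[\prod_{j<k}\bigl(\sigma^l(a_{jk})-\sigma^j(a_{jk})\bigr)\qquad(0\le k,l\le n).\]
Each row is a $\Z C$--linear combination of rows of the form $(\sigma^l(c))_l$, so the determinant lies in $J$. The entries with $l<k$ vanish, so the determinant is $\prod_{j<k}(\sigma^k(a_{jk})-\sigma^j(a_{jk}))$. Dividing by a unit, we obtain
\[\prod_{0\le j<k\le n}(d_{jk}-1)\,M\ls K\qquad\text{for all }d_{jk}\in[C,y^{k-j}].\]
If $K_1$ is definable and $M\not\ls K_1$, then $C_{K_1}$ has infinite, hence unbounded, index in $C$. So it contains none of the groups $[C,y^{k-j}]$. We can thus delete the factors of the product one at a time, taking for $K_1$ the preimage of $K$ under the product of the remaining factors. In the end $M\ls K$.
\end{proof}

\subsection{A minimal supplement}
For the rest of Section~\ref{sec:main} we assume that $G$ is $\emptyset$--definable and that $R=R(G)$ is not solvable.

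Call an intersection of a small family of definable subgroups of $G$ \emph{large} if every definable subgroup $K$ containing it satisfies $KR=G$. By compactness, $KR_l=G$ then holds for some $l$. Also by compactness, the intersection of a small descending chain of large groups is large.

Starting from $G$, we intersect with one definable subgroup at a time, as long as this gives a large subgroup of infinite index, and we take intersections at limit stages. The process stops in fewer than $|\mathcal L|^+$ steps. Otherwise infinitely many of the subgroups used would be defined by instances of one formula, contrary to Fact~\ref{f:icc}. Let $H$ be the resulting large group. It has the following property.
\begin{equation}\label{eq:min}
\text{If $E\le G$ is definable and $H=(E\cap H)(R_i\cap H)$ for some $i$, then $H\ls E$.}
\end{equation}
Indeed, for definable $K\ge E\cap H$ the definable group $KR_i$ contains $H$, so $E\cap H$ is large.

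\begin{lemma}\label{l:large}
\begin{enumerate}[(1)]
\item Every solvable normal subgroup of $H$ is almost contained in some $R_j$.
\item For every $i$ there is $j$ with $H\cap R_j\not\ls R_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that for every $i$ there is $j$ such that each $X\le G$ which is normalized by $H$ and satisfies $X'\ls R_i$ is almost contained in $R_j$. Only the largeness of $H$ is used for this, so we may pass to $G/R_i$ and assume that $i=0$.

For such an $X$, let $C_X$ be a core of $\{C_G(x):x\in X\}$, taken from one uniformly definable family. Then $X\le\wt C(C_X)$, and $X\ls C_X$ because $X'$ is finite. So $X$ is almost contained in $E=C_X\cap\wt C(C_X)$. By Fact~\ref{f:hempel}(2) the group $E'$ is finite. Hence $E_X=C_E(E')$ is a nilpotent characteristic subgroup of $C_X$ with $X\ls E_X$.

The groups $N_G(C_X)$ are uniformly definable and contain $H$. Let $D$ be a minimal intersection of all of them, and choose $l$ with $DR_l=G$. For each $X$, the group $N_G(C_X)R_l$ has finite index in $G$, so it contains a normal subgroup $G_1\ge R_l$ of finite index in $G$. Then $(E_XR_l\cap G_1)/R_l$ is nilpotent and normal in $G_1/R_l$. So are its finitely many $G$--conjugates, and their product lies in $\Fit(G/R_l)$. Thus $X\ls R_{l+1}$, which proves the claim.

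Part (1) follows by induction on the derived length. For (2), take $j$ as in the claim, and let $K\ge H$ be definable. As $KR_l=G$ for some $l$, the group $K\cap R$ is not solvable, and so $K\cap R\not\ls R_i$. We find $X\trianglelefteq K$ with $X'\ls R_i$ and $X\not\ls R_i$. If some $K\cap R_t$ is infinite modulo $R_i$, take a suitable term of its derived series. Otherwise $K\cap R$ is a union of finite normal subgroups modulo $R_i$, and $X=K\cap R$ works by Fact~\ref{f:hempel}(2). By the claim $X\ls R_j$, so $K\cap R_j\not\ls R_i$. Since $j$ does not depend on $K$, compactness gives (2).
\end{proof}

Fix a small set $A$ such that $H$ is an intersection of $A$--definable subgroups, and put $\kappa=|A|+|\mathcal L|$. Below, \emph{bounded} can be read as ``at most $2^\kappa$''. We use a variant of the almost commutator calculus of \cite{Hem}.
\begin{itemize}
\item A subgroup of $G$ is \emph{admissible} if it is $A$--definable and normalized by $H$.
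\item A subgroup of $H$ is \emph{closed} if it is an intersection of admissible groups. Closed groups are normal in $H$, and $H$ is closed.
\item For closed $X$ and $B$, let $\cc XB$ be the least closed group containing $[X,B]$.
\item For closed $X$, let $X^\circ$ be the intersection of all admissible $K$ with $X\ls K$. A closed group $X$ is \emph{connected} if $X=X^\circ$.
\end{itemize}
The group $X^\circ$ has bounded index in $X$. By compactness, a relatively definable subgroup of bounded index has finite index. It follows that $X^\circ$ is the largest connected subgroup of $X$. Again by compactness, the intersection of a descending chain of connected groups is connected.

\begin{lemma}\label{l:conn}
Let $X$ be closed and $B$ be connected.
\begin{enumerate}[(1)]
\item $[X,B]\le X^\circ$.
\item If $X$ is connected, $K$ is admissible, and $B\ls\wt C(X)$ holds in $N_G(K)/K$, then $\cc XB\ls K$.
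\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K$ be admissible with $X\ls K$. The centralizer of the finite group $XK/K$ in $N_G(K)$ is admissible and almost contains $H$. So it contains $B$.

(2) Work in $N_G(K)/K$. The groups $\wt C(X)$ and $\wt C(B)$ are definable and $A$--invariant, so their preimages are admissible. Connectedness and Fact~\ref{f:hempel}(1) give $B\le\wt C(X)$ and $X\le\wt C(B)$. By Fact~\ref{f:hempel}(2), $[X,B]K$ is a finite extension of $K$. It is therefore admissible, and contains $\cc XB$.
\end{proof}

\subsection{Cosets meeting finitely many conjugacy classes}\label{sec:cosets}
Fix $m$ and put $T=(H\cap R_m)^\circ$. We define a descending series of connected groups $X_\alpha$, starting with $X_0=T$ and taking intersections at limit ordinals. Since $R_m$ has a finite series of admissible groups with abelian factors, $\cc{X_\alpha}{X_\alpha}\ne X_\alpha$ whenever $X_\alpha\ne1$. In that case let $\beta(\alpha)\le\alpha$ be least such that
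\[Y_\alpha:=\cc{X_\alpha}{X_{\beta(\alpha)}}\ne X_\alpha,\]
and put
\[X_{\alpha+1}=Y_\alpha^\circ,\qquad M_\alpha=X_\alpha/Y_\alpha.\]
The series ends with $X_\rho=1$ for some $\rho<\kappa^+$. Each $M_\alpha$ is abelian and centralized by $X_{\beta(\alpha)}$. Each $Y_\alpha/X_{\alpha+1}$ is bounded, and is centralized by $T$ by Lemma~\ref{l:conn}(1). By compactness, $\beta(\alpha)$ is zero or a successor. We put
\[I_\gamma=\{\alpha<\rho:\beta(\alpha)=\gamma+1\}.\]
For $\alpha\in I_\gamma$ we have $\gamma<\alpha$ and $\cc{X_\alpha}{X_\gamma}=X_\alpha$.

Let $\nu$ be least with $\cc{X_\nu}T=X_\nu$, and put $L=X_\nu$. Then $\nu\le\omega$: an admissible group containing $[X_\omega,T]$ contains $[X_i,T]$ for some finite $i$, and so contains $X_{i+1}$ if $i<\nu$. For $i<\nu$ we have $\beta(i)=0$, so $T$ centralizes $M_i$.

We say that $y\in T$ is \emph{regular on $M_\alpha$} if $(y^k-1)M_\alpha$ has bounded index in $M_\alpha$ for all $k\ge1$.

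\begin{lemma}\label{l:regular}
Let $\gamma<\rho$ and $y\in T$.
\begin{enumerate}[(a)]
\item If $y$ centralizes $M_\gamma$, then some element of $yX_\gamma$ is regular on all $M_\alpha$ with $\alpha\in I_\gamma$.
\item If $y$ is regular on $M_\gamma$, then it is regular on all $M_\alpha$ with $\alpha\in I_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $B=X_\gamma$ and $F=X_{\gamma+1}$. A \emph{chart} for $\alpha\in I_\gamma$ is an abelian section $V=\hat X/K$ centralized by $F$, where $\hat X\ge X_\alpha$ and $K\ge Y_\alpha$ are admissible. Let $M_V$ be the image of $X_\alpha$ in $V$.

By compactness, if $K\ge Y_\alpha$ is admissible, then $X^+K/K$ is a chart for all sufficiently small admissible $X^+\ge X_\alpha$. Let $z\in T$. By compactness again, an element of $M_\alpha$ whose image lies in $(z-1)V$ for every chart $V$ lies in $(z-1)M_\alpha$. There are at most $\kappa$ charts. So $z$ is regular on $M_\alpha$ provided that
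\begin{equation}\label{eq:chart}
M_V\ls(z^k-1)V\qquad\text{for all charts $V$ for $\alpha$ and all }k\ge1.
\end{equation}
Each of these conditions is definable in $z$ by Lemma~\ref{l:core}(1).

Next, $M_V$ is $B$--perfect. Suppose that $K_1\le V$ is definable and that $(b-1)M_V\ls K_1$ for all $b$ in a finite index subgroup of $B$. The images of $K_1$ under the group generated by $H$ and $\Aut(\mathfrak C/A)$ are uniformly definable and have the same property. Hence so does a core $K_2$ of this family. The preimage of $K_2$ in $G$ is admissible. Since $X_\alpha=\cc{X_\alpha}B$, Lemma~\ref{l:conn}(2) gives $M_V\ls K_2\ls K_1$.

Now let $V$ be a finite direct sum of charts for members of $I_\gamma$, and let $M$ be the sum of the corresponding subgroups. Then $M$ is $B$--perfect too. Let $\Gamma$ be the definable group of automorphisms of $V$ induced by the common normalizer of these charts, and denote images in $\Gamma$ by bars. As $\bar F=1$, the group $\bar Y_\gamma$ is finite and central in $\bar T$, and it contains $\bar B'$. Put $e=2|\bar Y_\gamma|$. Then $b\mapsto\bar b^e$ induces a $T$--equivariant homomorphism from $M_\gamma$ onto a type--definable abelian group $C\le\bar B$. By Lemma~\ref{l:powers}, $M$ is $C$--perfect.

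In case (b), Lemma~\ref{l:surj}(b) applies to each positive power of $\bar y$ and gives \eqref{eq:chart} for $z=y$. In case (a), $\bar y$ centralizes $C$, so Lemma~\ref{l:surj}(a) gives for each $k$ some $z\in yB$ with $M\ls(z^{k!}-1)V$. The conditions \eqref{eq:chart}, for all $\alpha\in I_\gamma$ together, are thus finitely satisfiable in $yB$. We conclude by saturation.
\end{proof}

The next lemma is where the minimality of $H$ is used. A $T$--central factor below $L$ would give an invariant commutator pairing. As in Mal'cev's interpretation of a ring in a nilpotent group, the pairing makes certain endomorphisms uniformly definable. This will force a quotient of $H$ to split.

\begin{lemma}\label{l:nocentral}
We have $\cc{X_\alpha}T=X_\alpha$ whenever $\nu\le\alpha\le\rho$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. Limit stages follow from compactness. Suppose that the statement holds for $\alpha<\rho$ and fails for $\alpha+1$. Then $\alpha\in I_\gamma$ for some $\gamma$. Put
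\[X=X_\alpha,\qquad B=X_\gamma,\qquad F=X_{\gamma+1},\qquad Y=Y_\alpha=\cc XF,\]
so that $Y\le X\le F\le X_1\le\cc TT$. By Lemma~\ref{l:regular}(a) with $y=1$, some $b\in B$ is regular on $M_\alpha$.

There is an admissible $K$ which contains $[Y^\circ,T]$ but not $Y^\circ$. In Steps 1 and 2 we work in $N_G(K)/K$ and keep the same names for images. Thus $Y^\circ$ is centralized by $T$, and it is infinite by connectedness.

\smallskip\noindent\emph{Step 1: a pairing.}
By compactness some admissible $\hat T\ge T$ centralizes $Y^\circ$. Then $Y^\circ\le Z(\hat T)$, so $Z=Y\cdot Z(\hat T)$ is a finite extension of $Z(\hat T)$ and is admissible. By Lemma~\ref{l:conn}(1) we have $[Z,T,T]=1$. By the three subgroups lemma $[T,T]$ centralizes $Z$, and hence so does $F$. In particular $Z$ is abelian, and $[Z,b]$ is a finite subgroup of $Z$.

By compactness there is an admissible $\hat F\ge F$ which centralizes $Z$ and satisfies $[X,\hat F]\le Z$. Commutation induces a map
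\[\theta:M_\alpha\times\hat F\longrightarrow Z/[Z,b]\]
which is $b$--invariant and a homomorphism in each variable. Writing $(b-1)f$ for $bfb^{-1}f^{-1}$, we get
\begin{equation}\label{eq:adj}
\theta(x,(b-1)f)=\theta((b^{-1}-1)x,f).
\end{equation}
The admissible group
\[N=\hat F\cap\wt C(X)=\{f\in\hat F:\theta(M_\alpha,f)\text{ is finite}\}\]
contains $\hat F'$. Put $U=\hat F/N$ and $W=FN/N$. As $Y$ is infinite, Lemma~\ref{l:conn}(2) shows that $W$ is infinite.

\smallskip\noindent\emph{Step 2: $b-1$ is bijective on $W$.}
If $(b-1)f\in N$, then $\theta((b^{-1}-1)M_\alpha,f)$ is finite by \eqref{eq:adj}. As $b$ is regular, the type--definable set $\theta(M_\alpha,f)$ is bounded, hence finite. So $b-1$ is injective on $U$.

Choose $x_1,\dots,x_r\in X$ such that $D=C_{\hat F}(x_1,\dots,x_r)$ is a minimal intersection of $\{C_{\hat F}(x):x\in X\}$. Then $X\le\wt C(D)$, so $D\ls N$ by Fact~\ref{f:hempel}(1). The group of all $f\in\hat F$ with $\theta(x_i,f)=0$ for every $i$ is a finite extension of $D$. So its image $\Delta$ in $U$ is finite.

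Let $E$ be admissible with $F\le E\le\hat F$, and let $\bar E$ be its image in $U$. By \eqref{eq:adj}, the group $E_k=(b-1)^k\bar E+\Delta$ is the image in $U$ of
\[\Bigl\{u\in\hat F:\ \exists f\in E\ \bigwedge_{i\le r}\theta(x_i,u)=\theta\bigl((b^{-1}-1)^kx_i,f\bigr)\Bigr\}.\]
Here $k$ enters only through $r$ parameters, so the descending chain $(E_k)_k$ is uniformly definable. If $(b-1)\bar E\ne\bar E$, then injectivity gives $|E_k:E_{k+l}|\ge2^l/|\Delta|$ for all $k$ and $l$, contrary to Fact~\ref{f:icc}. So $b-1$ is bijective on every such $\bar E$, and hence on their intersection, which is $W$.

\smallskip\noindent\emph{Step 3: a Frattini argument.}
From now on $N$ denotes the preimage of $N$ in $G$. Let $\bar H$ and $\bar B$ be the images of $H$ and $B$ modulo $N$. The group $\bar B/W$ is a quotient of $B/F$, so it is nilpotent of class at most $2$. Hence there is a series
\[W\langle b\rangle=Q_0\trianglelefteq Q_1\trianglelefteq\dots\trianglelefteq Q_s=\bar H.\]
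We show by induction that $W$ has a complement $P_i\ni b$ in $Q_i$, and that all its complements in $Q_i$ are $W$--conjugate.

By Step 2, $C_W(b)=1$ and all elements of $bW$ are $W$--conjugate, so $P_0=\langle b\rangle$ works. Given $P_i$, put $P_{i+1}=N_{Q_{i+1}}(P_i)$. The Frattini argument gives $Q_{i+1}=WP_{i+1}$, and $W\cap P_{i+1}\le C_W(b)=1$. Any other complement normalizes its intersection with $Q_i$, which is a $W$--conjugate of $P_i$. So it is a $W$--conjugate of $P_{i+1}$.

Put $P=P_s$. We claim that
\[P=\{g\in\bar H:[g,b,b,b]=1\}.\]
If $g\in P$, then $[g,b]$ and $b$ lie in $P\cap\bar B$, which has class at most $2$. For the converse it suffices to show that $[g,b]\in P$ implies $g\in P$. Write $g=pw$ with $p\in P$ and $w\in W$. Both $b^p$ and $b^{pw}$ lie in $P$, so $[b^p,w]\in P\cap W=1$. Hence $w=1$.

Thus the formula $[g,b,b,b]\in N$ defines in $H$ the preimage of $P$, which is a subgroup. By compactness it also defines a subgroup $\hat P$ of some definable group containing $H$. We have $H=(\hat P\cap H)F$ and $F\le R_m$, so $H\ls\hat P$ by \eqref{eq:min}. Then $P$ has finite index in $\bar H$, and so $W$ is finite. This contradicts Step~1.
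\end{proof}

\begin{propo}\label{p:classes}
There is $y\in T$ such that $yL$ meets only finitely many conjugacy classes of $G$.
\end{propo}

\begin{proof}
We may assume that $L\ne1$. By Lemma~\ref{l:nocentral}, each $\alpha$ with $\nu\le\alpha<\rho$ lies in $I_\gamma$ for some $\gamma<\alpha$. Put $y_0=1$. For $i<\nu$, use Lemma~\ref{l:regular}(a) to choose $y_{i+1}\in y_iX_i$ which is regular on all $M_\alpha$ with $\alpha\in I_i$. The cosets $y_{i+1}X_{i+1}$ are nested, so some $y$ lies in all of them.

Let $z\in yL$. If $i<\nu$ and $\alpha\in I_i$, then $X_{i+1}$ centralizes $M_\alpha$, so $z$ acts on $M_\alpha$ as $y_{i+1}$ does. By Lemma~\ref{l:regular}(b) and induction on $\alpha$, it follows that $z$ is regular on $M_\alpha$ whenever $\nu\le\alpha<\rho$.

We now show by induction on $\alpha\ge\nu$ that $yL/X_\alpha$ has boundedly many orbits under conjugation by $L$. For $\alpha=\nu$ it is a single point. For $z\in yL$, the set $zX_\alpha/Y_\alpha$ has $|M_\alpha:(z-1)M_\alpha|$ orbits under $X_\alpha$. This number and $|Y_\alpha:X_{\alpha+1}|$ are bounded, which gives the successor step. At a limit $\alpha$, compactness shows that two elements which are $L$--conjugate modulo every earlier term are $L$--conjugate modulo $X_\alpha$. So there are at most $(2^\kappa)^\kappa=2^\kappa$ orbits.

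Taking $\alpha=\rho$, we see that the type--definable set $yL$ meets boundedly many conjugacy classes of $G$. Conjugacy in $G$ is definable, so the number is finite.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{th:main}
The radical of any group definable in a simple theory is solvable and definable. In particular, the radical of any stable group is solvable.
\end{theorem}

\begin{proof}
Suppose that $R(G)$ is not solvable. Write $T_m$ and $L_m$ for the groups $T$ and $L$ of Section~\ref{sec:cosets}. For $m\le m'$ we have $T_m\le T_{m'}$. As $L_m=\cc{L_m}{T_m}$ is connected, induction along the series which defines $L_{m'}$ gives $L_m\le L_{m'}$.

Fix $m$. We first find $m'>m$ with $L_{m'}\not\ls R_m$. Let $S$ be the preimage in $H$ of $\Fit(HR_m/R_m)$. It is solvable by Fact~\ref{f:fitting}. By Lemma~\ref{l:large} there are $m'>j\ge m$ with $S\ls R_j$ and $H\cap R_{m'}\not\ls R_j$. Then $T_{m'}\not\ls R_j$, so $T_{m'}$ is not nilpotent modulo $R_m$. Suppose that $L_{m'}\ls R_m$. Then $L_{m'}\le R_m$ by connectedness. By compactness, the series of $T_{m'}$ has $X_i\le R_m$ for some finite $i\le\nu$. But $T_{m'}$ centralizes all factors of $X_0\ge Y_0\ge X_1\ge\dots\ge X_i$, so it is nilpotent modulo $R_m$, a contradiction.

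By Proposition~\ref{p:classes} there are $y,z\in R_m$ with $\rk(yL_m\cap z^G)=\rk(yL_m)$. So the set $\Omega=y^{-1}z^G$ is contained in $R_m$ and satisfies $\rk(L_m\cap\Omega)=\rk L_m$. Choose $g_0,g_1,\ldots\in L_{m'}$ in distinct cosets of $R_m$. The sets $g_i\Omega$ are pairwise disjoint translates of a conjugacy class, and $L_{m'}\cap g_i\Omega$ contains $g_i(L_m\cap\Omega)$. Therefore
\[\rk L_{m'}>\rk L_m.\]
As $m$ was arbitrary, $\rk G$ is infinite. This contradicts simplicity.
\end{proof}

\section{Related results}\label{sec:further}

\subsection{A group with non--solvable radical}
A group $G$ is \emph{$m$--rigid} if it has a normal series $G=G_1>\dots>G_{m+1}=1$ such that each $G_i/G_{i+1}$ is abelian and torsion--free as a $\Z[G/G_i]$--module. For every $m$ there is an $\omega$--stable $m$--rigid group, since Myasnikov and Romanovskii \cite{MR} proved that the divisible $m$--rigid groups are $\omega$--stable.

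\begin{theorem}\label{th:example}
There is a group with non--solvable radical such that, in each of its definable sections, all non--trivial elements have abelian centralizers.
\end{theorem}

\begin{proof}
Call a finite normal series $(K_i)$ of a group $K$ \emph{free} if its factors are abelian and no element outside $K_i$ fixes a non--trivial element of $K_i/K_{i+1}$. For such a series and $g\in K_i\setminus K_{i+1}$ we have $C_K(g)\le K_i$ and $C_K(g)\cap K_{i+1}=1$. So $C_K(g)$ is abelian.

Let $G$ be $m$--rigid and $\omega$--stable. Its series is free. The terms are definable by downward induction, as $G_i/G_{i+1}$ is the centralizer in $G/G_{i+1}$ of any of its non--trivial elements. By $\omega$--stability, injective definable endomorphisms of definable sections of $G$ are surjective.

Let $N\trianglelefteq K$ be definable subgroups of $G$. The groups $K_i=K\cap G_i$ form a free series of $K$. If $N\ne1$, let $i$ be largest with $N\le K_i$, and take $g\in N\setminus K_{i+1}$. For $j>i$ the map $g-1$ is injective, hence surjective, on $K_j/K_{j+1}$. It follows that $K_{i+1}\le N$. For $h\in K\setminus K_i$ the map $h-1$ is bijective on $K_i/K_{i+1}$ and on $N/K_{i+1}$, and so on $K_i/N$. Thus $K/N$ has a free series, and its non--trivial elements have abelian centralizers. The same surjectivity shows that $G_i'=G_{i+1}$ for $i\le m$. So $G$ has a normal subgroup of derived length $d$ for each $d\le m$.

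Now take a non--principal ultraproduct of such groups, one for each $m$. By \L o\'s' Theorem its definable sections have the required property, and it has solvable normal subgroups of every derived length.
\end{proof}

\subsection{The quotient by the radical in pseudo--finite groups}
For groups of finite centralizer dimension, the next theorem comes from the work of Buturlakin \cite{But}, Borovik and Karhum\"aki \cite{BK} and Karhum\"aki \cite{Kar}. We follow the outline of \cite[Proposition 2.1]{But}, and use coprime action, as in \cite{Khu}, to obtain large indices.

\begin{theorem}\label{th:pf}
If $G$ is a pseudo--finite \Mgp, then $G/R(G)$ has finite centralizer dimension, and $G$ is not finitely generated.
\end{theorem}

\begin{proof}
By \cite[Theorem 3.7]{HK}, $G$ is not finitely generated if $G/R(G)$ is an \Mgp. So it is enough to prove the first assertion. By \cite[Theorem 3.3 and Section 2.3]{HK}, $R(G)$ is defined by the formula of Wilson \cite{Wil} which defines the radical in all finite groups. By \L o\'s' Theorem it therefore suffices to take a \emph{finite} \Mgp\ $G$ with constant $m$ and to bound the centralizer dimension of $\bar G=G/R(G)$. In this proof, bounded means bounded in terms of $m$. We start with an observation.
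\begin{itemize}
\item[$(*)$] If $Q\rtimes P$ is a solvable section of $G$ with $|Q|$ and $|P|$ coprime, then there are no $g_0,\dots,g_m\in P$ with $|C_Q(g_j:j<i):C_Q(g_j:j\le i)|\ge m$ for all $i\le m$.
\end{itemize}
Indeed, a minimal subgroup $J\le G$ mapping onto $Q\rtimes P$ is solvable, as the kernel lies in its Frattini subgroup. Let $\pi$ be the set of primes dividing $|Q|$, and let $Q_1$ be a Hall $\pi$--subgroup of the preimage of $Q$ in $J$. By the Frattini argument, some $\pi'$--subgroup $P_1$ of $N_J(Q_1)$ maps onto $P$. By coprime action, centralizers in $Q_1$ of subsets of $P_1$ map onto the corresponding centralizers in $Q$. So lifts of the $g_i$ to $P_1$ would contradict the choice of $m$.

By $(*)$, no section of $G$ is a direct product of $m(m+1)$ dihedral groups, each of order twice an odd prime: let each $g_i$ be a product of involutions from $m$ new factors. Every non--abelian finite simple group contains such a dihedral group, by the Feit--Thompson and Baer--Suzuki theorems. Alternating groups of large degree and Weyl groups of large rank contain large direct powers of ${\rm Sym}(3)$. So the socle $N$ of $\bar G$ has boundedly many simple factors, and by the classification each has bounded order or is of Lie type of bounded rank. Each factor is thus linear of bounded degree, and $N$ has bounded centralizer dimension.

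Let $S$ be a factor of Lie type in characteristic $p$, ignoring finitely many small groups. We use the following standard facts \cite[Sections 2.4 and 2.5]{GLS}. The field automorphisms of $S$ form a group $\Phi\cong\Aut(\mathbb F)$ for a finite field $\mathbb F$, and $|\Aut(S):S\Phi|$ is bounded in terms of the rank. A suitable root subgroup and a Cartan subgroup have $\Phi$--invariant sections isomorphic, as $\Phi$--groups, to $\mathbb F^+$ and to $\mathbb F^\times/Z$, where $|Z|$ is bounded in terms of the rank.

Let $\Psi$ be the cyclic group of those elements of $\Phi$ which are induced by $N_{\bar G}(S)$. Apply $(*)$ to $\mathbb F^+\rtimes\Psi_{p'}$ and to $(\mathbb F^\times/Z)\rtimes\Psi_p$. A long chain of subgroups of $\Psi_{p'}$ or of $\Psi_p$ gives a long chain of fixed fields, and so, after thinning out, a chain excluded by $(*)$. Hence $|\Psi|$ has boundedly many prime factors, counted with multiplicity. As $\bar G$ embeds in $\Aut(N)$, the same is true of $|\bar G:N|$.

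Finally, let $X_1<X_2<\cdots$ be subgroups of $\bar G$ with strictly decreasing centralizers. The groups $X_iN$ and $C_{\bar G}(X_i)N$ change boundedly often. Consider an interval, starting at $i_0$, on which both are constant. There $X_i=X_{i_0}(X_i\cap N)$, and the groups $C_N(X_i)=C_N(X_{i_0})\cap C_N(X_i\cap N)$ decrease strictly. So the groups $C_N(X_i\cap N)$ decrease strictly, and the interval has bounded length.
\end{proof}

Theorems~\ref{th:main} and~\ref{th:example} leave two natural cases undecided. The last step in the proof of Theorem~\ref{th:main} uses both the definability of conjugacy and the absence of the tree property.

\begin{question}
Is the radical solvable in every group definable in a rosy theory? Is it solvable in every group type--definable in a simple theory?
\end{question}

\begin{thebibliography}{99}
\bibitem{Bel} O. V. Belegradek, On groups of finite Morley rank, in: \emph{Abstracts of the Eighth International Congress of Logic, Methodology and Philosophy of Science}, Moscow, 1987.
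\bibitem{BK} A. Borovik and U. Karhum\"aki, Locally finite groups of finite centralizer dimension, arXiv:1804.07957.
\bibitem{But} A. A. Buturlakin, Locally finite groups of finite $c$-dimension, arXiv:1805.00910.
\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, American Mathematical Society, 1998.
\bibitem{Hem} N. Hempel, Almost group theory, \emph{J. Algebra} 556 (2020), 169--224.
\bibitem{HK} N. Hempel and U. Karhum\"aki, Solvability of the radical in pseudo-finite groups with the DCC on centralizers up to finite index, arXiv:2605.03735.
\bibitem{HK2} N. Hempel and U. Karhum\"aki, A Fitting theorem for groups with a DCC on centralizers, arXiv:2612.07491.
\bibitem{Kar} U. Karhum\"aki, A note on pseudofinite groups of finite centraliser dimension, arXiv:2106.05698.
\bibitem{KW} U. Karhum\"aki and F. O. Wagner, Finite-dimensional pseudofinite groups of small dimension, without CFSG, arXiv:2408.11484.
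\bibitem{Khu} E. I. Khukhro, On solubility of groups with bounded centralizer chains, \emph{Glasgow Math. J.} 51 (2009).
\bibitem{MT} D. Macpherson and K. Tent, Stable pseudofinite groups, \emph{J. Algebra} 312 (2007).
\bibitem{Mil} C. Milliet, On the definability of radicals in supersimple groups, \emph{J. Symbolic Logic} 78 (2013).
\bibitem{MR} A. G. Myasnikov and N. S. Romanovskii, Divisible rigid groups. II. Stability, saturation, and elementary submodels, \emph{Algebra and Logic} 57 (2018), 29--38.
\bibitem{Neu} B. H. Neumann, Groups covered by permutable subsets, \emph{J. London Math. Soc.} 29 (1954), 236--248.
\bibitem{PW} D. Palac\'in and F. O. Wagner, A Fitting theorem for simple theories, \emph{Bull. London Math. Soc.} 48 (2016), 472--482.
\bibitem{Wag} F. O. Wagner, \emph{Simple Theories}, Kluwer, 2000.
\bibitem{Wil} J. S. Wilson, First-order characterization of the radical of a finite group, \emph{J. Symbolic Logic} 74 (2009).
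\end{thebibliography}

\end{document}
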